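\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{lem}{Lemma}[section]
\newtheorem{teo}[lem]{Theorem}
\newtheorem{os}[lem]{Remark}
\newtheorem{defi}[lem]{Definition}
\newtheorem{prop}[lem]{Proposition}

\newcommand{\qed}{\nobreak\hfill$\square$\par\medbreak}
\newcommand{\bound}{\mathcal{L}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Rp}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fra}{\mathfrak{a}}
\newcommand{\frb}{\mathfrak{b}}
\newcommand{\la}{\lambda}
\newcommand{\one}{\mathbf{1}}

\title{Maximal regularity for non-autonomous forms\\
by bisection of the time interval}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ouhabaz and Spina proved that the problem $\partial_tu+A(t)u=f$, $u(0)=0$, has
maximal $L^p$ regularity in a Hilbert space, for all $1<p<\infty$, when the
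operators $A(t)$ come from forms which are H\"older continuous in $t$ of order
$\beta>1/2$. We give a short proof of this theorem. It uses neither
pseudo-differential operators nor an extrapolation from $p=2$: the time interval is
cut in halves, and the interaction of the halves is bounded by Hilbert's inequality.
The same argument gives $L^p$--$L^q$ estimates for $-\Delta+m(t,\cdot)$ when
$\beta>1-1/q$. An example shows that this threshold cannot be lowered for $q>2$ in
dimension at least two.
\end{abstract}

\section{Introduction}
Our subject is the Cauchy problem
\begin{equation}\label{problem}
\left\{
\begin{array}{ll}
\partial_t u(t)+A(t)u(t)=f(t),& t\in [0,T], \\
u(0)=0, \end{array}\right.
\end{equation}
and the question whether $\partial_tu$ belongs to $L^p$ whenever $f$ does. If $A(t)=A$
and $-A$ generates an analytic semigroup on a Hilbert space $H$, de Simon \cite{deS}
showed that it does. The difficulty in the non-autonomous case is that the domain of
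$A(t)$ may move with $t$.

Ouhabaz and Spina \cite[Theorem 3.3]{OS} obtained a positive answer, for every
$1<p<\infty$, for operators defined by forms which have a common domain and are
H\"older continuous in time of order $\beta>1/2$. The result fails for $\beta=1/2$, as
shown by Fackler \cite{F17} and, for differential operators, by Niebel \cite{N}.

The proofs we know which cover every $p$ go through pseudo-differential operators with
rough operator-valued symbols. In \cite{OS} one checks the Acquistapace--Terreni
condition and then applies a theorem of Hieber and Monniaux \cite{HM}, which rests on
such operators. Haak and Ouhabaz \cite{HO} argue directly from a representation
formula of Acquistapace and Terreni \cite{AT}. Its principal term is
\begin{equation}\label{principal}
A(t)\int_0^te^{-(t-s)A(t)}f(s)\,ds .
\end{equation}
They bound it on $L^2$ by extending a theorem of Muramatu and Nagase to
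operator-valued symbols, and then on $L^p$ by verifying H\"ormander's condition for the
operator and for its adjoint. Fackler \cite{F18} uses instead the theorem of Hyt\"onen
and Portal on $\mathcal R$-bounded symbols. The Hilbert space methods of Dier and Zacher
\cite{DZ} and of Auscher and Egert \cite{AE} avoid these tools, but they treat only
$p=2$.

Here we prove the theorem of Ouhabaz and Spina in full (Theorem \ref{main}) and bound
(\ref{principal}), for all $p$ at once, by an elementary argument (Lemma
\ref{bisection}). Let $e(h)$ be the largest error made by freezing $A(t)$ in
(\ref{principal}) on an interval of length $h$. Cutting the interval in two gives
$$e(h)\le e(h/2)+Ch^\beta,$$
and it only remains to sum a geometric series. Besides basic semigroup theory, we use
Lions' existence theorem and Mikhlin's theorem. The latter is applied only to
convolutions, as in the autonomous case, and for $p=2$ it is Plancherel's theorem.

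The rest of the proof follows known lines. The representation formula and the use of
Yosida approximations go back to \cite{AT}, the resolvent estimates are those of
\cite{OS,HO}, and the remainder is controlled by the norm of $u$ in $L^p(0,T;V)$, in the
spirit of \cite{F18}. Halving a triangular matrix is itself an old device, familiar
from the Rademacher--Menshov inequality and from the triangular projection \cite{KP}.
Our contribution is to apply it to (\ref{principal}).

The paper \cite{OS} has a second result, Theorem 4.6, which asserts $L^p$--$L^q$
estimates for $-\Delta+m(t,\cdot)$ on $\R^N$ for $\beta>1/2$ and all $1<p,q<\infty$. In
Section \ref{sec4} we prove these estimates when $\beta>1-1/q$. We also show that the
assertion is false when $N\ge2$ and $1/2<\beta<1-1/q$, so it cannot be proved as
stated. We do not treat the remaining cases, namely $\beta=1-1/q$, and $N=1$ with
$\beta<1-1/q$. The last section replaces the Laplacian by more general operators.

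\bigskip
\noindent\textbf{Notation.} We write $\bound(X,Y)$ for the bounded operators from $X$ to
$Y$, $\one_I$ for multiplication by the indicator function of $I$, and $q'$ for the
exponent conjugate to $q$. Constants $C$ never depend on $f$, on the time variables, on
$\la$ or on the regularization parameter $\eps$. Statements of \cite{OS} are quoted from
its arXiv version.

\section{Background material}
\subsection{The autonomous equations}
For $\pi/2<\theta<\pi$ put $\Sigma_\theta=\{\la\in\C\setminus\{0\}:|\arg\la|\le\theta\}$.
If $F$ is holomorphic on $\Sigma_\theta$ with values in a Banach space and $\tau>0$, set
$$\check F(\tau)=\frac1{2\pi i}\int_{\Gamma_\tau}e^{\la\tau}F(\la)\,d\la ,$$
where $\Gamma_\tau$ is the boundary of $\{\la\in\Sigma_\theta:|\la|\ge1/\tau\}$, oriented
upwards. The substitution $\la\to\la/\tau$ shows that, for $a\in\R$,
\begin{equation}\label{scaling}
\|F(\la)\|\le B|\la|^{a-1}\ \mbox{ on }\Sigma_\theta\quad\Longrightarrow\quad
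\|\check F(\tau)\|\le C_{a,\theta}B\tau^{-a}.
\end{equation}
Autonomous maximal regularity in a Hilbert space $H$ comes from the following fact.

\begin{teo}[Mikhlin]\label{mikhlin}
Let $1<p<\infty$ and $k\in L^1(0,\infty;\bound(H))$. If the Laplace transform $F$ of $k$
extends holomorphically to $\Sigma_\theta$ with $\|F\|\le B$, then convolution with $k$
has norm at most $C_{p,\theta}B$ on $L^p(0,T;H)$.
\end{teo}
Indeed, Cauchy's estimate gives $\|\xi\partial_\xi F(i\xi)\|\le C_\theta B$ for real
$\xi\neq0$, so the multiplier theorem \cite[Theorem 6.1.6]{BL} applies to the symbol
$F(i\xi)$.

\subsection{Non-autonomous equations}
\begin{defi}
Let $1<p<\infty$. A family $\{A(t),\ t\in[0,T]\}$ of closed operators on a Banach space
$X$ is in the class $MR(p,X)$ if, for every $f\in L^p(0,T;X)$, exactly one
$u\in W^{1,p}(0,T;X)$ with $u(0)=0$ satisfies $u(t)\in D(A(t))$ and
$\partial_tu(t)+A(t)u(t)=f(t)$ for almost every $t$.
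\end{defi}
The substitution $u\to e^{-\nu t}u$ shows that adding a constant $\nu$ to the operators
does not affect this property.

\subsection{Forms and associated operators}\label{forms}
Let $V$ and $H$ be real or complex Hilbert spaces, $V\subset H$, and let
$\fra(t,\cdot,\cdot)$, $t\in[0,T]$, be sesquilinear forms on $V$. We assume that, for some
$M_0,M,\delta>0$ and $\nu\in\R$, and for all $t$ and all $u,v\in V$,
\begin{itemize}
\item[(i)] $\|u\|_H\le M_0\|u\|_V$;
\item[(ii)] $V$ is dense in $H$;
\item[(iii)] $|\fra(t,u,v)|\le M\|u\|_V\|v\|_V$;
\item[(iv)] $\Rp\fra(t,u,u)\ge\delta\|u\|_V^2-\nu\|u\|_H^2$.
\end{itemize}
Then $V\subset H\subset V'$, where $V'$ is the anti-dual of $V$. Define
$\A(t)\in\bound(V,V')$ by $\langle\A(t)u,v\rangle=\fra(t,u,v)$, and let $A(t)$ be its
restriction to $\{u\in V:\A(t)u\in H\}$. After complexifying and adding a constant, we
may and do suppose in all proofs that the scalars are complex and that $\nu=0$.

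We recall the standard estimates, with their proof. Write $H_{-1}=V'$, $H_0=H$, $H_1=V$.
By (iii) and (iv), $|\arg\fra(t,u,u)|\le\theta_0:=\arccos(\delta/M)<\pi/2$. Fix
$\theta\in(\pi/2,\pi-\theta_0)$. For $\la\in\Sigma_\theta$ the angle between $\la$ and
$\fra(t,u,u)$ is at most $\theta+\theta_0<\pi$, whence
$$n(u)^2:=|\la|\|u\|_H^2+\|u\|_V^2\le C|\langle(\la+\A(t))u,u\rangle| .$$
By the Lax--Milgram lemma, $R_t(\la):=(\la+\A(t))^{-1}$ exists. For $j\in\{0,1\}$ we have
$\|u\|_{H_j}\le|\la|^{(j-1)/2}n(u)$. Using this on both sides of the last display, we get
\begin{equation}\label{res}
\|R_t(\la)\|_{\bound(H_{-i},H_j)}\le C|\la|^{\frac{i+j}2-1},\qquad
i,j\in\{0,1\},\ \la\in\Sigma_\theta .
\end{equation}
In particular $\la R_t(\la)=I-\A(t)R_t(\la)$ is uniformly bounded on $V'$ and on $H$. So
$-\A(t)$ generates the analytic semigroup $e^{-\tau\A(t)}=\check R_t(\tau)$ on $V'$, and its
restriction to $H$ is $e^{-\tau A(t)}$. By (i) and (iv), the latter has norm at most
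$e^{-\delta\tau/M_0^2}$. Applying (\ref{scaling}) to $R_t(\la)$ and to $\la R_t(\la)$ gives
\begin{equation}\label{sg}
\begin{gathered}
\|e^{-\tau A(t)}\|_{\bound(H,V)}\le C\tau^{-1/2},\qquad
\|e^{-\tau\A(t)}\|_{\bound(V',V)}\le C\tau^{-1},\\
\|\A(t)e^{-\tau\A(t)}\|_{\bound(V',H)}\le C\tau^{-3/2}.
\end{gathered}
\end{equation}

\section{Maximal regularity for non-autonomous equations in Hilbert spaces}\label{sec3}
Weak solutions are provided by the following theorem \cite{L}.

\begin{teo}[Lions]\label{lions}
Assume (i)--(iv), and let $\fra(\cdot,u,v)$ be measurable for all $u,v\in V$. Given
$f\in L^2(0,T;V')$, the problem $\partial_tu+\A(t)u=f$, $u(0)=0$, has exactly one solution
in $W^{1,2}(0,T;V')\cap L^2(0,T;V)$. Functions in this space are continuous with values
in $H$, and $\partial_t\|u\|_H^2=2\Rp\langle\partial_tu,u\rangle$.
\end{teo}

Our aim is the next result, which is \cite[Theorem 3.3]{OS}.

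\begin{teo}[Ouhabaz--Spina]\label{main}
Assume (i)--(iv), and suppose that for some $\beta>1/2$ and $M_1>0$
\begin{equation}\label{holder}
|\fra(t,u,v)-\fra(s,u,v)|\le M_1|t-s|^\beta\|u\|_V\|v\|_V
\end{equation}
whenever $s,t\in[0,T]$ and $u,v\in V$. Then $\{A(t),\ t\in[0,T]\}$ is in $MR(p,H)$ for
every $1<p<\infty$, and the solution of (\ref{problem}) satisfies
\begin{equation}\label{apriori}
\|u\|_{W^{1,p}(0,T;H)}+\|A(\cdot)u\|_{L^p(0,T;H)}\le C\|f\|_{L^p(0,T;H)} .
\end{equation}
\end{teo}

The proof needs one lemma. Its point is that the supremum of the kernel does not enter
the conclusion.

\begin{lem}\label{bisection}
Let $X$ be a Banach space and $1<p<\infty$. Let $(r,\tau)\mapsto k_r(\tau)\in\bound(X)$ be
bounded and continuous on $[0,T]\times(0,T]$, and define operators on $L^p(0,T;X)$ by
$$K_rf(t)=\int_0^tk_r(t-s)f(s)\,ds,\qquad Kf(t)=\int_0^tk_t(t-s)f(s)\,ds .$$
Suppose that, for some $B,\gamma>0$ and all $r,s,\tau$,
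\begin{equation}\label{hyp}
\|K_0\|\le B,\qquad \|K_r-K_s\|\le B|r-s|^\gamma,\qquad
\|k_r(\tau)-k_s(\tau)\|\le \frac{B|r-s|^\gamma}{\tau}.
\end{equation}
Then $\|K\|\le B(1+C_{p,\gamma}T^\gamma)$.
\end{lem}
{\sc Proof.} For $J=[a,a+h]\subset[0,T]$ put $E_J=\one_J(K-K_a)\one_J$, and let $e(h)$ be
the supremum of $\|E_J\|$ over all such intervals of length $h$. By Young's inequality,
$e(h)\le2h\sup\|k\|$, which tends to $0$ with $h$.

Let $c$ be the midpoint of $J$, and let $J_-$ and $J_+$ be its left and right halves. Since
$\one_{J_-}(K-K_a)\one_{J_+}=0$,
$$E_J=(E_{J_-}+E_{J_+})+\one_{J_+}(K_c-K_a)\one_{J_+}+\one_{J_+}(K-K_a)\one_{J_-}.$$
The first term acts separately on the two halves, so its norm is
$\max\|E_{J_\pm}\|\le e(h/2)$. The second has norm at most $Bh^\gamma$. The kernel of the
third, at $t=c+x\in J_+$ and $s=c-y\in J_-$, satisfies
$$\|k_t(t-s)-k_a(t-s)\|\le\frac{Bh^\gamma}{x+y}.$$
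By Hilbert's inequality, the kernel $1/(x+y)$ defines an operator on $L^p(0,\infty)$ of
norm at most $c_p=\int_0^\infty z^{-1/p}(1+z)^{-1}dz$ (put $y=xz$ and use Minkowski's
inequality). Therefore
$$e(h)\le e(h/2)+(1+c_p)Bh^\gamma .$$
Iteration gives $\|K-K_0\|=e(T)\le(1+c_p)BT^\gamma/(1-2^{-\gamma})$.\qed

{\sc Proof of Theorem \ref{main}.} For $\eps>0$ let
$A_\eps(t)=\A(t)(I+\eps\A(t))^{-1}$. This operator is bounded on $V'$. On $H$ its norm is
at most $2/\eps$, because $(I+\eps A(t))^{-1}$ is a contraction.

\medskip
\noindent\emph{Step 1: the principal term.} We apply Lemma \ref{bisection} to
$$k_r(\tau)=A_\eps(r)e^{-\tau A(r)}.$$
Put $G_r(\la)=\la R_r(\la)$. The identity $R_r-R_s=R_r(\A(s)-\A(r))R_s$, together with
(\ref{res}) and (\ref{holder}), gives
$$\|G_r(\la)\|_{\bound(H)}\le C,\qquad
\|G_r(\la)-G_s(\la)\|_{\bound(H)}\le C|r-s|^\beta,\qquad\la\in\Sigma_\theta .$$
The same two bounds then hold for the product
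$$F_r(\la):=G_r(1/\eps)\,(I-G_r(\la))=A_\eps(r)R_r(\la).$$
Now $k_r$ is integrable, $F_r$ is its Laplace transform, and $k_r=\check F_r$. Hence
Theorem \ref{mikhlin} gives the first two conditions in (\ref{hyp}) and (\ref{scaling})
gives the third, with $\gamma=\beta$ and with $B$ independent of $\eps$. The kernel is
bounded by $2/\eps$, and it is continuous by the third condition and analyticity. Thus
$\|K\|\le C$ on $L^p(0,T;H)$.

\medskip
\noindent\emph{Step 2: the remainder.} Let $f\in C([0,T];H)$ and let $u$ be given by
Theorem \ref{lions}. Integrating the derivative of $s\mapsto e^{-(t-s)\A(t)}u(s)$ over
$(0,t)$, we obtain the formula of Acquistapace and Terreni, an identity in $V'$:
\begin{equation}\label{AT}
u(t)=\int_0^te^{-(t-s)A(t)}f(s)\,ds+\int_0^te^{-(t-s)\A(t)}(\A(t)-\A(s))u(s)\,ds .
\end{equation}
Applying $A_\eps(t)$ yields
\begin{equation}\label{ATeps}
A_\eps(t)u(t)=Kf(t)+\int_0^tA_\eps(t)e^{-(t-s)\A(t)}(\A(t)-\A(s))u(s)\,ds .
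\end{equation}
By (\ref{sg}) and (\ref{holder}), these two identities imply
\begin{align}
\|u(t)\|_V&\le C\int_0^t(t-s)^{-1/2}\|f(s)\|_H\,ds
 +C\int_0^t(t-s)^{\beta-1}\|u(s)\|_V\,ds,\label{e1}\\
\|A_\eps(t)u(t)\|_H&\le\|Kf(t)\|_H+C\int_0^t(t-s)^{\beta-3/2}\|u(s)\|_V\,ds.\label{e2}
\end{align}
The energy inequality
$$\frac12\|u(t)\|_H^2+\delta\int_0^t\|u\|_V^2\,ds\le\|f\|_{L^1(0,T;H)}\sup_s\|u(s)\|_H$$
bounds first $\sup_s\|u(s)\|_H$ and then $\|u\|_{L^2(0,T;V)}$ by $C\|f\|_{L^1(0,T;H)}$.
Since $\beta>1/2$, the Cauchy--Schwarz inequality gives the same bound for the last
integral in (\ref{e1}). Young's inequality for the other integral then shows that
$\|u\|_{L^p(0,T;V)}\le C\|f\|_{L^p(0,T;H)}$. The function $\tau^{\beta-3/2}$ is integrable
on $(0,T)$, again because $\beta>1/2$. So (\ref{e2}), Step 1 and Young's inequality give
\begin{equation}\label{uniform}
\|A_\eps(\cdot)u\|_{L^p(0,T;H)}\le C\|f\|_{L^p(0,T;H)} .
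\end{equation}

\noindent\emph{Step 3: conclusion.} By Fatou's lemma, for almost every $t$ the sequence
$A_{1/n}(t)u(t)$ has a bounded subsequence. Since $(I+\frac1nA(t))^{-1}u(t)\to u(t)$ and the
graph of $A(t)$ is weakly closed, $u(t)\in D(A(t))$. Hence $A_{1/n}(t)u(t)\to A(t)u(t)$, and
Fatou's lemma gives (\ref{uniform}) with $A$ in place of $A_\eps$. The equation now yields
(\ref{apriori}).

A general $f\in L^p(0,T;H)$ is a limit of continuous functions $f_n$. By (\ref{apriori})
the solutions $u_n$ converge in $W^{1,p}(0,T;H)$ to some $u$. Along a subsequence,
$A(t)u_n(t)\to f(t)-\partial_tu(t)$ for almost every $t$. As $A(t)$ is closed, $u$ solves
(\ref{problem}), and it satisfies (\ref{apriori}). Finally, a solution with $f=0$ vanishes,
because $\partial_t\|u\|_H^2=-2\Rp\fra(t,u,u)\le0$.\qed

\begin{os}\rm
The proof also gives the theorem of \cite{HO} for $u(0)=0$, in which $M_1|t-s|^\beta$ is
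replaced by $\omega(|t-s|)$, with $\omega$ non-decreasing and
$\int_0^T\omega(\tau)\tau^{-3/2}d\tau<\infty$. These conditions imply
$\omega(\tau)\le C\tau^{1/2}$, which suffices in Step 1, and hence
$\omega(\tau)/\tau\in L^2(0,T)$, which suffices in (\ref{e1}).
\end{os}

\section{Maximal regularity for a class of Schr\"odinger operators}\label{sec4}
Let $0\le W\in L^1_{loc}(\R^N)$ and $\beta,c_1,c_2>0$. We consider measurable potentials $m$
such that, for all $s,t\in[0,T]$ and almost every $x$,
\begin{equation}\label{pot}
c_1W(x)\le m(t,x)\le c_2W(x),\qquad |m(t,x)-m(s,x)|\le c_2W(x)|t-s|^\beta .
\end{equation}
The operators $A(t)=-\Delta+m(t,\cdot)$ on $H=L^2(\R^N)$ are defined by the forms
$$\fra(t,u,v)=\int(\nabla u\cdot\nabla\bar v+m(t,\cdot)u\bar v),\qquad
V=\Big\{u\in H^1(\R^N):\int W|u|^2<\infty\Big\},$$
which satisfy (i)--(iv) and (\ref{holder}). We also use $A_*=-\Delta+c_1W$, and we write
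$$[v]_q=\Big(\int W|v|^q\Big)^{1/q}.$$

Let $A$ be one of the operators $A(t)$, $A_*$. The semigroup $e^{-\tau A}$ is symmetric and
sub-Markovian, so it acts by positive contractions on $L^q=L^q(\R^N)$. We denote its
generator there by $-A_q$. For every such semigroup and $1<p,q<\infty$,
\begin{equation}\label{markov}
\begin{gathered}
\|A_qe^{-\tau A_q}\|_{\bound(L^q)}\le C_q\tau^{-1},\\
\Big\|A_q\int_0^te^{-(t-s)A_q}f(s)\,ds\Big\|_{L^p(0,T;L^q)}\le C_{p,q}\|f\|_{L^p(0,T;L^q)} .
\end{gathered}
\end{equation}
The first of these autonomous estimates is due to Stein \cite[Chapter III]{St}. The second
is due to Lamberton \cite{Lam}, together with the independence of $p$ \cite{So}; see
\cite{EGH} for an elementary proof when $p=q$. The constants can be chosen independently of
the semigroup, since a countable direct sum of such semigroups is of the same kind.

The next lemma takes the place of (\ref{sg}). It follows from the classical device of
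testing with a power of the function.

\begin{lem}\label{weighted}
Let $1<q<\infty$ and $g\in L^2\cap L^q$. Then $[e^{-\tau A}g]_q\le C\tau^{-1/q}\|g\|_q$.
\end{lem}
{\sc Proof.} By positivity we may take $g\ge0$. Put $v=e^{-\tau A}g$. The function
$\phi_n(\xi)=\min\{n\xi,\xi^{q-1}\}$ is Lipschitz and non-decreasing on $[0,\infty)$, and
$\phi_n(0)=0$. Hence $\phi_n(v)\in V$ and $\nabla v\cdot\nabla\phi_n(v)\ge0$, so that
$$c_1\int Wv\,\phi_n(v)\le\int(Av)\,\phi_n(v)\le\|Av\|_q\|v\|_q^{q-1}\le C\tau^{-1}\|g\|_q^q .$$
Let $n\to\infty$.\qed

\begin{teo}\label{schr}
Let $1<p,q<\infty$ and assume (\ref{pot}) with $\beta>1-1/q$. Then
$\{A_q(t),\ t\in[0,T]\}$ is in $MR(p,L^q)$. For $f\in C([0,T];L^2\cap L^q)$ the solution is
the one given by Theorem \ref{lions}.
\end{teo}
{\sc Proof.} Adding $1$ to $m$ and to $W$, and changing $c_1,c_2$, we arrange that $\nu=0$.
We follow the proof of Theorem \ref{main}, in which Step 1 and the identity (\ref{ATeps})
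are valid for every $\beta>0$.

\medskip
\noindent\emph{Step 1.} We know that (\ref{hyp}) holds for $X=L^2$. Since
$(I+\eps A(r))^{-1}$ is a contraction on $L^{q_0}$, (\ref{markov}) shows that the
inequalities (\ref{hyp}) hold with $\gamma=0$ for $X=L^{q_0}$, for any $1<q_0<\infty$. If
$q\ne2$, choose $q_0$ so that $q$ lies strictly between $2$ and $q_0$. Complex
interpolation gives (\ref{hyp}) for $X=L^q$, with some $\gamma>0$ and with $B$ independent
of $\eps$. The kernel is bounded and continuous as before. By Lemma \ref{bisection},
$\|K\|\le C$ on $L^p(0,T;L^q)$.

\medskip
\noindent\emph{Step 2.} By linearity it suffices to consider a real
$f\in C([0,T];L^2\cap L^q)$. Let $u$ be given by Theorem \ref{lions}, and put
$z(t)=\int_0^te^{-(t-s)A_*}|f(s)|\,ds\ge0$. The functions $w=\pm u-z$ satisfy
$$\partial_tw+\A(t)w=\pm f-|f|-(m-c_1W)z\le0,\qquad w(0)=0 .$$
Testing with $w^+$ gives $\partial_t\|w^+\|_2^2\le0$. Thus $|u|\le z$, so $u(t)\in L^q$, and
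Lemma \ref{weighted} yields
\begin{equation}\label{q1}
[u(t)]_q\le C\int_0^t(t-s)^{-1/q}\|f(s)\|_q\,ds .
\end{equation}
Next, pair (\ref{ATeps}) with $g\in V\cap L^{q'}$. Since $A(t)$ is self-adjoint,
$$(A_\eps(t)u(t)-Kf(t),g)=\int_0^t\!\int(m(t,\cdot)-m(s,\cdot))\,u(s)\,
\overline{k_t(t-s)g}\;dx\,ds .$$
Writing $k_t(\tau)=e^{-\tau A(t)/2}k_t(\tau/2)$, we get
$[k_t(\tau)g]_{q'}\le C\tau^{-1-1/q'}\|g\|_{q'}$ from Lemma \ref{weighted} and
(\ref{markov}). Such $g$ are dense in $L^{q'}$, so (\ref{pot}) and H\"older's inequality for
the measure $W\,dx$ give
\begin{equation}\label{q2}
\|A_\eps(t)u(t)\|_q\le\|Kf(t)\|_q+C\int_0^t(t-s)^{\beta-1-1/q'}[u(s)]_q\,ds .
\end{equation}
The kernels in (\ref{q1}) and (\ref{q2}) are integrable, because $q>1$ and $\beta>1/q'$. This
proves (\ref{uniform}) with $L^q$ in place of $H$.

\medskip
\noindent\emph{Step 3.} Existence follows exactly as before, $L^q$ being reflexive. If $f=0$,
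then $\partial_t\|u\|_q^q=-q\Rp\int(A_q(t)u)\,\bar u|u|^{q-2}\le0$ by the accretivity of
$A_q(t)$. This gives uniqueness.\qed

In \cite[Theorem 4.6]{OS} the same conclusion is stated for all $q$ as soon as $\beta>1/2$.
The argument given there for $q>2$ uses the distributional identity
$\partial_t(\operatorname{sign}(g)f)=\operatorname{sign}(g)\partial_tf$ of
\cite[Lemma 4.4]{OS}, which fails for $f=1$ and $g=t-T/2$. We now show that the statement
itself fails. We prescribe the solution and read off the coefficient, a familiar method
(compare \cite{BMV}). Lacunary oscillations at the parabolic scale also appear in \cite{N}.

\begin{prop}\label{counter}
Let $N\ge2$, $2<q<\infty$ and $1/2<\beta<1-1/q$. There are $0\le W\in L^1_{loc}(\R^N)$ and
$m$ satisfying (\ref{pot}) such that $\{A_q(t),\ t\in[0,T]\}$ is not in $MR(p,L^q)$ for any
$1<p<\infty$.
\end{prop}
{\sc Proof.} Write $x=(y,y')\in\R^2\times\R^{N-2}$ and fix $0<\sigma<2-2\beta-2/q$. Let
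$\psi\not\equiv0$ be real and smooth, with compact support in $\{1/2<|y|<1\}$. With
$r_j=2^{-j}$ and a small $\eta>0$, put
$$z(t,y)=\sum_{j\ge0}r_j^{\sigma+2\beta}\sin(t/r_j^2)\,\psi(y/r_j),\qquad
v=1+|y|^\sigma+\eta z .$$
The terms of the sum have disjoint supports. For $y\ne0$ define
$$W=\frac{|y|^{\sigma-2}}{1+|y|^\sigma}\in L^1_{loc}(\R^N),\qquad
m=\frac{\Delta v-\partial_tv}{v}=W\,\frac{\sigma^2+\eta a}{1+\eta b},$$
where $a=|y|^{2-\sigma}(\Delta z-\partial_tz)$ and $b=z/(1+|y|^\sigma)$. Since
$r^{2\beta}|e^{it/r^2}-e^{is/r^2}|\le2|t-s|^\beta$, the functions $a$ and $b$ are bounded and
$\beta$-H\"older continuous in $t$, uniformly in $y$. So (\ref{pot}) holds if $\eta$ is small.

Let $\chi(x)=\chi_1(y)\chi_2(y')$, where $\chi_1,\chi_2$ are real test functions equal to $1$
near the closed unit balls (omit $\chi_2$ if $N=2$). Set $u=t\chi v$. For $y\neq0$,
\begin{equation}\label{ex}
\partial_tu-\Delta u+mu=f:=\chi v-t(v\Delta\chi+2\nabla\chi\cdot\nabla v).
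\end{equation}
The function $f$ is continuous with compact support, because $\nabla\chi\cdot\nabla v=0$ for
$0<|y|\le1$. Near $y=0$ we have $|\nabla u|\le C|y|^{\sigma-1}$ and
$|\partial_tu|\le C|y|^{\sigma+2\beta-2}$, and both exponents exceed $-1$. Hence
$u\in L^2(0,T;V)\cap W^{1,2}(0,T;L^2)$. The boundary terms on $\{|y|=\rho\}$ in Green's formula
are $O(\rho^\sigma)$, so (\ref{ex}) holds in the sense of distributions on $\R^N$. As
$C_c^\infty(\R^N)$ is dense in $V$ \cite[Section 1.8]{D}, $u$ is the solution given by Theorem
\ref{lions}.

On $\{r_j/2<|y|<r_j,\ |y'|<1\}$ we have $\partial_tu=v+\eta t\,\partial_tz$, with $v$ bounded.
Therefore, for some $c>0$ and every $j$,
$$\int_0^T\|\partial_tu(t)\|_q\,dt\ge
c\,r_j^{\sigma+2\beta-2+2/q}\int_0^Tt\,|\cos(t/r_j^2)|\,dt-C .$$
The last integral tends to $T^2/\pi$ and the exponent of $r_j$ is negative. Thus
$\partial_tu\notin L^1(0,T;L^q)$.

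It remains to exclude another solution $\tilde u\in W^{1,p}(0,T;L^q)$ with the same $f$. Let
$g\in C_c^\infty((0,T)\times\R^N)$ be real, and let $\varphi$ be Lions' solution of the backward
problem $-\partial_t\varphi+\A(t)\varphi=g$, $\varphi(T)=0$. Since $\beta>1/2>1-1/q'$, Theorem
\ref{schr} with time reversed shows that $\varphi$ also solves this problem in
$W^{1,p'}(0,T;L^{q'})$, for the operators $A_{q'}(t)=A_q(t)^*$. We may thus integrate by parts
against both $\tilde u$ and $u$, and obtain $\iint\tilde ug=\iint f\varphi=\iint ug$. Hence
$\tilde u=u$, a contradiction.\qed

\section{Extension to other operators}
Let $\frb$ be a symmetric Dirichlet form on $L^2(\Omega,\mu)$, with $\mu$ $\sigma$-finite. Let
$W\ge0$ and $m$ satisfy (\ref{pot}) on $\Omega$, and suppose that
$V=D(\frb)\cap L^2(W\,d\mu)$ is dense in $L^2(\Omega,\mu)$. The forms
$\fra(t,u,v)=\frb(u,v)+\int m(t,\cdot)u\bar v\,d\mu$ are again Dirichlet forms, so
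(\ref{markov}) applies to their operators.

Lemma \ref{weighted} and Theorem \ref{schr} used only one further property of the Laplacian:
if $v\in V$ is real and $\phi$ is Lipschitz and non-decreasing with $\phi(0)=0$, then
$\phi(v)\in V$, $\|\phi(v)\|_V\le C_\phi\|v\|_V$ and $\frb(v,\phi(v))\ge0$. This holds here too.
For small $s>0$, both $s\phi(v)$ and $v-s\phi(v)$ are normal contractions of $v$. The former
gives the first two assertions. The latter gives
$\frb(v-s\phi(v),v-s\phi(v))\le\frb(v,v)$, and the third follows on expanding, dividing by $s$
and letting $s\to0$. Theorem \ref{schr} is therefore valid on $L^q(\Omega,\mu)$ for
$\beta>1-1/q$, without the doubling condition and the Gaussian bounds assumed in
\cite[Section 5]{OS}.

\end{document}
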